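\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb,mathrsfs}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On Kummer surfaces of genus two curves with extra involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artebani, Laface and Testa on the
Picard lattices of Kummer surfaces of genus two curves with a
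non-hyperelliptic involution. Such involutions, viewed as divisor classes on
the Jacobian, form a root system of rank at most three. One counting
argument identifies this root system, and one inequality shows that,
together with the polarization, it spans a primitive sublattice.
\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a smooth complex curve of genus two and let $X$ be the K3 surface
obtained by minimally resolving $JC/\{\pm1\}$. If $C$ has an involution other
than the hyperelliptic one, then $\Aut(C)$ is one of five groups: the Klein
group $V_4$, the dihedral groups $D_4$ and $D_6$ of orders $8$ and $12$, or
the groups $2D_6$ and $\tilde S_4$ of orders $24$ and $48$. We write
$\mathscr F_G$ for the family of curves with $\Aut(C)\cong G$.

In~\cite{ALT} M.~Artebani, A.~Laface and D.~Testa showed that the K3 surface
parametrizing five squares with second differences equal to two, which arises
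in B\"uchi's problem, comes from a curve in $\mathscr F_{D_4}$. They obtained
its Picard lattice from the following result, \cite[Theorem~1]{ALT}. Here $U$
is the hyperbolic plane, $(n)$ is the lattice generated by a vector of square
$n$, $M(n)$ is the lattice $M$ with its form multiplied by $n$, and root
lattices are negative definite.

\begin{introthm}\label{Pic}
For every group $G$ in Table~\ref{tab:aut} and every $C\in\mathscr F_G$, the
lattice $\Lambda_G$ embeds primitively in $\Pic(X)$. The embedding is an
isometry onto $\Pic(X)$ if the ranks agree, and they do agree for very
general $C\in\mathscr F_G$.
\end{introthm}

\begin{table}[h]
\begin{tabular}{l|l}
$G$  & $\Lambda_G$\\
\midrule
$V_4$  & $U(2)\oplus E_8\oplus D_7\oplus (-4)$\\[2pt]
$D_4$  & $U(4)\oplus E_8^2\oplus (-4)$\\[2pt]
$D_6$  & $U(2)\oplus E_8^2\oplus (-12)$\\[2pt]
$2D_6$ & $U\oplus E_8^2\oplus (-4)\oplus (-12)$\\[2pt]
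$\tilde{S}_4$ & $U\oplus E_8^2\oplus (-4)\oplus (-8)$
\end{tabular}
\vspace{5pt}
\caption{The lattices $\Lambda_G$}\label{tab:aut}
\end{table}

The main work in~\cite{ALT} is the computation of $\NS(JC)$. For each group
in turn, the authors construct elliptic curves in $JC$ and intersect them by
counting fixed points of automorphisms. They then exclude overlattices by
inspecting discriminant groups and applying a theorem of E.~Kani~\cite{Ka}.

The closest related work concerns Kani's refined Humbert invariant, the form
$q_C(D)=(D\cdot\theta)^2-2D^2$ on $\NS(JC)/\zz\theta$, where $\theta$ is the
principal polarization. In his study of elliptic subcovers~\cite{Ka1,Ka2},
Kani proved that $q_C$ represents $4$ as many times as $C$ has
non-hyperelliptic involutions. He also characterized the curves whose group
contains $D_4$ or $D_6$ by the binary forms that $q_C$ represents
primitively. In~\cite{Ki} H.~K{\i}r gives an account of these results and
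lists the ternary forms $q_C$ for each automorphism group. Lemma~\ref{roots}
below is a form of Kani's count, and the numbers of involutions that we use
appear in~\cite[\S2]{Ki}.

In this paper we prove Theorem~\ref{Pic} without these results and without
intersecting any curves. The strategy is to use the classical description of
divisor classes on $JC$ as Hermitian $2\times2$ matrices, for which the
self-intersection is twice the determinant. A non-hyperelliptic involution is
then the same thing as a root orthogonal to $\theta$. The five groups give
the five root lattices
\[
 A_1,\qquad A_1^2,\qquad A_2,\qquad A_1\oplus A_2,\qquad A_3,
\]
and the classification of root systems supplies all the intersection numbers.
Primitivity and the very general rank each follow from one argument, valid
for all the groups. To pass from $JC$ to $X$ we take orthogonal complements,
as in~\cite{ALT}. We only need the genus of the intermediate lattice, so the
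classification of binary forms used there is also avoided.

In Section~\ref{se-g2} we study the N\'eron--Severi lattice of $JC$, and in
Section~\ref{se-ks} we deduce Theorem~\ref{Pic}.

\section{Genus two curves}\label{se-g2}
Let $\sigma$ be the hyperelliptic involution of $C$. We recall the
classification of Bolza and Igusa~\cite{Bo,Ig} (see also~\cite{CGLR}). The
curves in $\mathscr F_G$ are given by the equation in Table~\ref{tab:fam},
with the parameters ranging over a dense Zariski open set. The dimension of
$\mathscr F_G$ in $\mathcal M_2$ is the number of parameters. For the last
two curves, the six branch points form a regular hexagon on the equator of
the Riemann sphere and a regular octahedron respectively, and
$\Aut(C)/\langle\sigma\rangle$ is the rotation group of this figure.

We denote the intersection form by $\langle\ ,\,\rangle$ and call \emph{root}
a class of square $-2$. Let $R$ be the lattice generated by the roots of
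$\theta^\perp\subset\NS(JC)$, and put
\[
 L=\zz\theta\oplus R\subset\NS(JC).
\]
The goal of this section is the following form of~\cite[Theorem~2.1]{ALT}.

\begin{theorem}\label{NS}
If $C\in\mathscr F_G$, then $L$ is primitive in $\NS(JC)$, and $R$ and $L$
are isometric to the lattices $R_G$ and $L_G$ of Table~\ref{tab:fam}. For
very general $C\in\mathscr F_G$ we have $L=\NS(JC)$.
\end{theorem}

\begin{table}[h]
\begin{tabular}{l|l|c|l|l}
$G$ & Equation & $\dim\mathscr F_G$ & $R_G$ & $L_G$\\
\midrule
$V_4$ & $y^2=x^6+sx^4+tx^2+1$ & $2$ & $A_1$ & $(2)\oplus(-2)$\\[2pt]
$D_4$ & $y^2=x^5+tx^3+x$ & $1$ & $A_1^2$ & $U(2)\oplus(-2)$\\[2pt]
$D_6$ & $y^2=x^6+tx^3+1$ & $1$ & $A_2$ & $U\oplus(-6)$\\[2pt]
$2D_6$ & $y^2=x^6-1$ & $0$ & $A_1\oplus A_2$ & $U\oplus(-2)\oplus(-6)$\\[2pt]
$\tilde S_4$ & $y^2=x^5-x$ & $0$ & $A_3$ & $U\oplus(-2)\oplus(-4)$
\end{tabular}
\vspace{5pt}
\caption{The five families and their root lattices}\label{tab:fam}
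\end{table}

Write $JC=V/\Gamma$ with $V\cong\cc^2$, and let $H$ be the positive Hermitian
form of $\theta$. We use two classical descriptions.

First, by the Appell--Humbert theorem, $\NS(JC)$ is the group of Hermitian
forms on $V$ whose imaginary part is integral on $\Gamma$. Every Hermitian
form is $H(f\,\cdot\,,\cdot)$ for a unique self-adjoint operator $f$. As
$\operatorname{Im}H$ is unimodular on $\Gamma$, integrality means that
$f\Gamma\subset\Gamma$. Thus
\[
 \NS(JC)=\{f\in\operatorname{End}_\cc(V): f \text{ is self-adjoint and }
 f\Gamma\subset\Gamma\},
\]
with $\theta$ corresponding to the identity (see~\cite[\S5.2]{BL}). In
orthonormal coordinates diagonalizing $f$, the class of $f$ is
$\frac i2\sum\lambda_j\,dz_j\wedge d\bar z_j$, where $\lambda_1,\lambda_2$
are the eigenvalues. Its square is therefore
$\lambda_1\lambda_2\langle\theta,\theta\rangle=2\lambda_1\lambda_2$. Hence
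\begin{equation}\label{det}
 \langle f,f\rangle=2\det f
 \qquad\text{and, by polarization,}\qquad
 \langle f,\theta\rangle=\tr f.
\end{equation}

Second, by the Torelli theorem for hyperelliptic
curves~\cite[Appendix]{La}, the natural map $\Aut(C)\to\Aut(JC,\theta)$ is an
isomorphism. So $\Aut(C)$ is the group of unitary operators on $V$ mapping
$\Gamma$ onto itself, and $\sigma=-1$.

\begin{lemma}\label{roots}
The lattice $\theta^\perp$ is negative definite of rank at most three. Its
roots are exactly the non-hyperelliptic involutions of $C$, and the product
in $\Aut(C)$ of two orthogonal roots has order four.
\end{lemma}
\begin{proof}
By~\eqref{det}, an element $f\in\theta^\perp$ has real eigenvalues
$\pm\lambda$ and square $\langle f,f\rangle=-2\lambda^2$. Since
$h^{1,1}(JC)=4$, the first assertion follows. The roots are the self-adjoint
operators with eigenvalues $1,-1$ that preserve $\Gamma$. These are precisely
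the unitary involutions other than $\pm1$ that preserve $\Gamma$. Finally,
polarizing the identity $f^2=-\frac12\langle f,f\rangle$ on $\theta^\perp$
gives $fg+gf=-\langle f,g\rangle$. Thus orthogonal roots $f,g$ anticommute,
and $(fg)^2=-1$.
\end{proof}

\begin{lemma}\label{prim}
For every curve $C$ of genus two, $L$ is primitive in $\NS(JC)$.
\end{lemma}
\begin{proof}
The root lattice $R$ has a basis of roots $a_1,\dots,a_r$, with $r\le3$.
Every $v\in R\otimes\qq$ can be translated by an element of $R$ so that
\begin{equation}\label{round}
 -\tfrac32\le\langle v,v\rangle\le0.
\end{equation}
This is the usual nearest plane rounding~\cite{Ba}. Namely, let
$a_1^*,\dots,a_r^*$ be the Gram--Schmidt orthogonalization of the basis, so
that $|\langle a_i^*,a_i^*\rangle|\le2$. Subtracting integer multiples of
$a_r,\dots,a_1$, in this order, we get $v=\sum c_ia_i^*$ with
$|c_i|\le\frac12$, and then $|\langle v,v\rangle|\le r/2$.

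Now let $f=c\,\theta+v$ be an element of $\NS(JC)$, with $c\in\qq$ and
$v\in R\otimes\qq$. Since $2c=\langle f,\theta\rangle$ is an integer, after
translating $f$ by an element of $L$ we may assume that $c\in\{0,\frac12\}$
and that~\eqref{round} holds. The even integer
$\langle f,f\rangle=2c^2+\langle v,v\rangle$ lies between $-\frac32$ and
$\frac12$, so it is zero.

If $c=\frac12$, then $\tr f=1$ and $\det f=0$, so $f$ is an orthogonal
projection of rank one. The decomposition $\Gamma=f\Gamma\oplus(1-f)\Gamma$
then makes $(JC,\theta)$ a product of two polarized elliptic curves. This is
impossible, because the theta divisor is isomorphic to $C$ and hence
irreducible. Therefore $c=0$ and $\langle v,v\rangle=0$, that is, $f=0$.
\end{proof}

The last lemma is the standard dimension count for periods.

\begin{lemma}\label{vg}
Let $\{C_b\}_{b\in B}$ be a family of smooth genus two curves over a smooth
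irreducible variety, whose image in $\mathcal M_2$ has dimension $d$. Then
$\rk\NS(JC_b)\le4-d$ for very general $b$.
\end{lemma}
\begin{proof}
The Picard number takes its minimum value outside countably many proper
closed subvarieties of $B$ (see~\cite[\S3]{MP}), so it is enough to find one
$b$ satisfying the inequality. Pass to the universal cover of $B$ and
trivialize the local system $H^1(C_b,\zz)$, with its intersection form. This
identifies all the lattices $H^2(JC_b,\zz)=\bigwedge^2H^1(C_b,\zz)$ with one
lattice $W$ of rank six. The period
$\omega_b=\bigwedge^2H^{1,0}(C_b)\in\pp(W\otimes\cc)$ depends holomorphically
on $b$.

Let $M\subset W$ consist of the classes orthogonal to every $\omega_b$. Each
of the countably many classes outside $M$ is orthogonal to $\omega_b$ only
along a proper analytic subset. By the Lefschetz $(1,1)$ theorem,
$\NS(JC_b)=M$ for any $b$ off these subsets; in particular $M$ is
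non-degenerate. All the periods lie on the quadric
$\langle\omega,\omega\rangle=0$ in $\pp(M^\perp\otimes\cc)$, which has
dimension $4-\rk M$. The point $\omega_b$ determines the plane
$H^{1,0}(C_b)$, and hence determines $C_b$ by the Torelli theorem. Thus
$d\le4-\rk M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NS}]
Primitivity is Lemma~\ref{prim}. The non-zero root lattices of rank at most
three, with their numbers of roots, are
\[
\begin{array}{cccccc}
 A_1 & A_1^2 & A_2 & A_1^3 & A_1\oplus A_2 & A_3\\[2pt]
 2 & 4 & 6 & 6 & 8 & 12.
\end{array}
\]
By Lemma~\ref{roots} we have to count non-hyperelliptic involutions. The
groups $V_4$, $D_4$, $D_6$ have $2$, $4$, $6$ involutions other than
$\sigma$.

For the other two groups, take an involution in
$\Aut(C)/\langle\sigma\rangle$ and write it as $x\mapsto-x$ in a suitable
coordinate on $\pp^1$. If it fixes no branch point, then $C$ has an equation
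$y^2=p(x^2)$, and the two lifts $(-x,\pm y)$ are involutions. Otherwise $C$
has an equation $y^2=x\,p(x^2)$, and the lifts $(-x,\pm iy)$ have order four.
The hexagon has four half-turns fixing no vertex: the one about the polar
axis and three about midpoints of sides. The octahedron has six, about
midpoints of edges. So $2D_6$ and $\tilde S_4$ have $8$ and $12$
non-hyperelliptic involutions.

These numbers determine $R$, except that for $G=D_6$ we must exclude $A_1^3$.
Since $D_6$ has no element of order four, no two roots are orthogonal in that
case. Hence $R\cong R_G$ for all $G$.

We now rewrite $L\cong(2)\oplus R_G$. For $A_1$ there is nothing to do, and
the case $A_1\oplus A_2$ follows from the case $A_2$. In the other cases let
$a,b$ or $a,b,c$ be the simple roots, ordered along the Dynkin diagram, with
adjacent roots having product $1$. The following vectors have the indicated
Gram matrices:
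\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 A_1^2: & \theta-a,\ \ \theta-b,\ \ \theta-a-b & U(2)\oplus(-2),\\[3pt]
 A_2: & \theta+a,\ \ \theta-b,\ \ 3\theta+2a-2b & U\oplus(-6),\\[3pt]
 A_3: & \theta+a,\ \ \theta-b,\ \ \theta+a+c,\ \ 2\theta+a-2b-c
   & U\oplus(-2)\oplus(-4).
\end{array}
\]
The determinants have absolute values $8$, $6$, $8$, the same as those of
$L$. So these vectors are bases, and $L\cong L_G$.

Finally, $\dim\mathscr F_G=3-\rk R_G$ in each row of Table~\ref{tab:fam}. By
Lemma~\ref{vg}, a very general $C\in\mathscr F_G$ satisfies
$\rk\NS(JC)\le1+\rk R_G=\rk L$. Since $L$ is primitive, $L=\NS(JC)$ for such
a curve.
\end{proof}

\section{Kummer surfaces}\label{se-ks}
The lattices $H^2(JC,\zz)$ and $H^2(X,\zz)$ are even and unimodular, of
signatures $(3,3)$ and $(3,19)$. The Kummer construction gives a primitive
embedding
\[
 \iota\colon H^2(JC,\zz)(2)\longrightarrow H^2(X,\zz)
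\]
which carries $H^{2,0}(JC)$ onto $H^{2,0}(X)$; in particular
$\rk\Pic(X)=16+\rk\NS(JC)$. See~\cite[Chapter~VIII, \S5]{BHPV}
and~\cite[\S4]{Mo}.

We denote by $q_M$ the discriminant form of a non-degenerate even lattice
$M$, and recall three facts from~\cite[Corollaries~1.6.2, 1.9.4
and~1.13.3]{Ni}.
\begin{enumerate}
\item\label{n1}
If $M$ is primitive in an even unimodular lattice, then
$q_{M^\perp}\cong-q_M$.
\item\label{n2}
Two even lattices with the same signature and isomorphic discriminant forms
are isometric over $\zz_p$ for every prime $p$.
\item\label{n3}
Two such lattices are isometric over $\zz$ if they are indefinite of rank
$n\ge3$ and their discriminant group can be generated by $n-2$ elements.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Pic}]
Let $r=\rk R_G$ and set
\[
 T=L^\perp\subset H^2(JC,\zz),
 \qquad
 N=\iota(T)^\perp\subset H^2(X,\zz).
\]
Since $L$ consists of divisor classes, $T\otimes\cc$ contains $H^{2,0}(JC)$.
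Hence $N$ is orthogonal to $H^{2,0}(X)$, and it is a primitive sublattice of
$\Pic(X)$. The signatures of $L$, $T$ and $N$ are $(1,r)$, $(2,3-r)$ and
$(1,16+r)$. We claim that $N\cong\Lambda_G$.

Let $T_G$ be the lattice in Table~\ref{tab:tr}. It is obtained from $L_G(-1)$
by adding a summand $U$ if $r=1$ and removing one if $r=3$; note that
$U(-n)\cong U(n)$. So $T_G$ has signature $(2,3-r)$ and discriminant form
$-q_{L_G}$. By Theorem~\ref{NS} and~\eqref{n1}, the same is true of $T$.
By~\eqref{n2}, the lattices $T$ and $T_G$ are isometric over every $\zz_p$.
Then so are $T(2)$ and $T_G(2)$, which therefore have isomorphic discriminant
forms. As $\iota(T)\cong T(2)$ is primitive in $H^2(X,\zz)$, applying~\eqref{n1}
again gives
\[
 q_N\cong-q_{T(2)}\cong q_{T_G(-2)}.
\]

\begin{table}[h]
\begin{tabular}{l|l|l}
$G$ & $T_G$ & $T_G(-2)$\\
\midrule
$V_4$ & $U\oplus(-2)\oplus(2)$ & $U(2)\oplus(4)\oplus(-4)$\\[2pt]
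$D_4$ & $U(2)\oplus(2)$ & $U(4)\oplus(-4)$\\[2pt]
$D_6$ & $U\oplus(6)$ & $U(2)\oplus(-12)$\\[2pt]
$2D_6$ & $(2)\oplus(6)$ & $(-4)\oplus(-12)$\\[2pt]
$\tilde S_4$ & $(2)\oplus(4)$ & $(-4)\oplus(-8)$
\end{tabular}
\vspace{5pt}
\caption{The lattices $T_G$}\label{tab:tr}
\end{table}

Compare the last column with Table~\ref{tab:aut}. The lattices $T_G(-2)$ and
$\Lambda_G$ differ only by unimodular summands, except that for $G=V_4$ the
summand $(4)$ is also replaced by $D_7$. These two summands have the same
discriminant form by~\eqref{n1}, because $D_7$ is the orthogonal complement
of a primitive vector of square $-4$ in $E_8$. Thus $q_N\cong q_{\Lambda_G}$.
Both $N$ and $\Lambda_G$ have signature $(1,16+r)$, and their discriminant
group is generated by $\rk T\le4$ elements. The claim follows
from~\eqref{n3}.

Being primitive, $N$ equals $\Pic(X)$ as soon as the ranks agree. For very
general $C\in\mathscr F_G$, Theorem~\ref{NS} gives
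$\rk\Pic(X)=16+\rk L=\rk N$.
\end{proof}

\begin{example}
By~\cite[\S4]{ALT}, B\"uchi's K3 surface has Picard number $19$ and is
associated with the curve $y^2=x(x^2-1)(x^2-4)$, which lies in
$\mathscr F_{D_4}$. The four roots orthogonal to $\theta$ are the lifts of
$x\mapsto2/x$ and $x\mapsto-2/x$. They span $A_1^2$, so
$\NS(JC)\cong(2)\oplus A_1^2$ and
$\Pic(X)\cong U(4)\oplus E_8^2\oplus(-4)$.
\end{example}

\end{document}
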